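\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\spin}{spin}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}
\newcommand{\defined}[1]{\underline{#1}}
\newcommand{\alg}[1]{\boldsymbol{\mathrm{#1}}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\Nm}{\mathbf N}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\UU}{\mathcal U}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
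\newcommand{\Ad}{\mathbb A}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fP}{\mathfrak P}

\begin{document}

\title{Spin zeta functions for covers of cubic tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Values of genuine automorphic forms on covers of nonsplit tori include the ``spins'' of Friedlander, Iwaniec, Mazur and Rubin. Their Dirichlet series are not Euler products. For an automorphism of order three, estimates for character sums continue them only slightly past the abscissa of absolute convergence.

We study the spin of order $n$ in a cubic extension $K/F$, when $\mu_n \subset K$ and the norm is trivial on $\mu_n$. This includes the cubic spin in every cubic extension of a number field containing $\mu_3$. We prove that the spin of a cross product $u \times v$ is a Kubota symbol of the pair $(u,v)$. This gives a natural extension of the spin from primitive integers to all integers, and we prove that the resulting zeta function is meromorphic on the whole plane. For smoothed sums of length $X$ we obtain an asymptotic formula with error $O(X^{1/2})$, and we show that there is a bias of order at least $X^{2/3}$.
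\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

This article concerns the zeta functions of automorphic forms on covers of nonsplit tori. Let $\alg{T}$ be a torus over a number field $F$, and let $\tilde T_\Ad$ be one of the covers constructed by Brylinski and Deligne \cite{BD}. Weissman \cite{Wei} classified the genuine automorphic representations of $\tilde T_\Ad$ by their central characters. Since $\tilde T_\Ad$ is usually not commutative, the values of an automorphic form contain more than its central character, and it is natural to ask for an analogue of Tate's thesis for them.

When $\alg{T}$ is split, these values are products of power residue symbols in independent variables. Summing them leads to multiple Dirichlet series, which can be continued one variable at a time, as in \cite{FHL}. When $\alg{T} = \Res_{K/F} \alg{G}_{\mathrm m}$, the variables are Galois conjugates of each other and cannot be separated. One meets symbols such as
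$$\spin(\alpha) = \leg{N(\alpha)/\alpha}{\alpha}_n,$$
where $N$ is the norm from $K$ to $F$. Symbols of this kind were introduced by Friedlander and Iwaniec \cite{FI} for the Gaussian field, and by Friedlander, Iwaniec, Mazur and Rubin \cite{FIMR} in general; see also \cite{KM}. For the quadratic spin in a cyclic cubic field, \cite{FIMR} obtains a small power saving from Burgess's inequality. We know of no earlier continuation to the whole plane for a spin of degree three.

We obtain such a continuation when $K/F$ is cubic, $\mu_n \subset K$, and $N(\mu_n) = 1$. The condition holds for $n = 3$ and every cubic extension of a field containing $\mu_3$. It also holds for $K = \mathbb Q(\mu_n)$, with $n$ a prime congruent to $1$ modulo $3$ and $F$ the subfield of index three. Thus infinitely many orders $n$ occur.

Section \ref{Spin} relates the spin to covers of tori and proves the identity on which the paper rests. The three-dimensional $F$-space $K$ has a cross product. Under suitable congruence and coprimality conditions,
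$$\spin(u \times v) = \leg{v}{u}_n^{-1}.$$
The left side involves the conjugates of a single number, while the right side is Kubota's character of $\SL_2$ over $K$. Summing the right side over all classes of pairs with $u \times v = \alpha$ defines a coefficient $A(\alpha)$. It equals $\spin(\alpha)$ whenever $\alpha$ is primitive, i.e., divisible by no prime of $F$.

Section \ref{Sums} expresses a smoothed sum of $A(\alpha)$, over $\alpha$ of absolute norm about $X$, as the period over $\SL_2$ of $F$ of a metaplectic series on $\SL_2$ of $K$. The result, Theorem \ref{Asymptotic}, is an \textbf{asymptotic formula with square-root error},
$$c_0 X^{2/3} + (c_1 + c_2 \log X)\, X^{\frac12 + \frac{1}{2n}} + O(X^{1/2}),$$
in which $c_2 = 0$ unless $n = 3$. Section \ref{Bias} traces the first term to certain planes in $K$, and proves that the sum can be as large as $X^{2/3}$. Section \ref{Zeta} proves the \textbf{meromorphic continuation} of the zeta function to $\CC$, and locates its poles to the right of $1/2$ (Theorem \ref{Continuation}).

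The analytic tools are borrowed. Metaplectic Eisenstein series are due to Kubota \cite{Kub2} and Kazhdan and Patterson \cite{KP}. Counting by unfolding a period follows \cite{DRS}, and our truncation is that of \cite{Zag} and \cite{JLR}. If the symbol is omitted, our series is closely related to the series of Datskovsky and Wright \cite{DW} which counts cubic orders. The condition $N(\mu_n) = 1$ was suggested by the triangular diagram of type $D(2,1;\alpha)$ in Heckenberger's list \cite{Hec}; Sawin and Whitehead \cite{SW} relate that list to multiple Dirichlet series in independent variables. Here the Galois group permutes the three vertices transitively, so none of the simple reflections is defined over $F$.

Our results fall short of a Tate theory for all covers of tori. They do not include the quadratic spin of \cite{FIMR} or extensions of degree greater than three, and we prove nothing about sums over primes. They concern the coefficient $A(\alpha)$, whose values at imprimitive $\alpha$ play the role of the correction factors in a multiple Dirichlet series. We have not removed those values by a sieve.

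\section*{Preliminaries}

Throughout, $F$ is a number field of degree $d$, and $K/F$ is a cubic field extension with norm $N$. We fix $n \geq 3$ and assume
\begin{equation}
\tag{H}
\mu_n \subset K, \qquad N(\zeta) = 1 \text{ for all } \zeta \in \mu_n.
\end{equation}
It follows that $n$ is odd and that $K$ and $F$ are totally complex. If $K/F$ is not Galois, then $\mu_n \subset F$ and $n = 3$. An embedding $\mu_n \hookrightarrow \CC^\times$ is fixed and omitted from the notation. Put
$$s_0 = \frac12 + \frac{1}{2n}.$$

We write $K_\infty = K \otimes \RR$ and $F_\infty = F \otimes \RR$, with Haar measures fixed. For $\alpha \in K_\infty$, its absolute norm is $|\alpha|$; thus a positive real scalar $Y$ has absolute norm $Y^{3d}$. The absolute norm of an ideal $\fb$ of $F$ is $\Nm \fb$.

Fix $\theta \in \OO_K$ with $K = F(\theta)$. Let $\delta$ be its different over $F$, and put $\OO = \OO_F[\theta]$. Fix a nonzero ideal $\ff \subset \OO_F$, divisible by $n^2 N(\delta)$ and by enough primes that
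\begin{equation}
\tag{F}
\sum_{\fb \neq \OO_F,\ (\fb, \ff) = 1} \Nm \fb^{-n} < 1.
\end{equation}
The rings $\OO$ and $\OO_K$ agree away from $\ff$. Condition (F) is used only to show that the main term is nonzero.

We write $\leg{a}{\fb}$ for the $n$th power residue symbol of $K$, with the value zero when $a$ and $\fb$ are not coprime. Hilbert symbols are normalized so that $(a, \varpi)_w = \leg{a}{w}$ for a unit $a$ and a uniformizer $\varpi$ at a place $w \nmid n$. We use three properties.
\begin{itemize}
\item[(R1)] $\leg{\sigma a}{\sigma \fb} = \sigma \leg{a}{\fb}$ for every automorphism $\sigma$ of $K$.
\item[(R2)] Let $b \equiv 1 \bmod \ff \OO_K$, and let $a \neq 0$ be prime to $b$. Then $\leg{a}{b} = \leg{b}{\fa}$, where $\fa$ is the part of $(a)$ prime to $\ff$.
\item[(R3)] If $a \in \OO_F$ and $\fb \subset \OO_F$ is prime to $a \ff$, then $\leg{a}{\fb \OO_K} = 1$.
\end{itemize}
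Property (R2) is the reciprocity law, since $b$ is an $n$th power at each place dividing $\ff \infty$. For (R3) we may assume that $\fb$ is prime. If $K/F$ is not Galois, the symbol is the cube of a cubic symbol over $F$. If $K/F$ is cyclic and $\fb$ splits, the symbol is the norm of an element of $\mu_n$, by (R1). If $\fb$ is inert of norm $q$, then (H) says that $n$ divides $1 + q + q^2$, and so $a^{(q^3-1)/n} \equiv 1 \bmod \fb$.

Let $\Gamma$ be the group of matrices in $\SL_2(\OO)$ congruent to $1$ modulo $\ff \OO$. It is a congruence subgroup of $\SL_2(\OO_K)$. The \defined{Kubota symbol}
$$\kappa \begin{pmatrix} a & b \\ * & * \end{pmatrix} = \leg{b}{a}$$
is a character of the principal congruence subgroup of level $n^2$ in $\SL_2(\OO_K)$, invariant under conjugation by $\SL_2(\OO_K)$. See \cite{Kub1} and \cite[\S\S 3, 4, 6]{BMS}. In particular it is a character of $\Gamma$.

\section{Spin and the Kubota symbol}
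\label{Spin}

\subsection{Spin}

For $\alpha \in K^\times$, define $\alpha^\sharp = N(\alpha)/\alpha$. This is the restriction of a quadratic polynomial map which preserves $\OO$. An element of $\OO$ is \defined{primitive} if it lies in $\fp \OO$ for no prime $\fp$ of $F$.

\begin{definition}
The \defined{spin} of $\alpha \in 1 + \ff \OO$ is $\spin(\alpha) = \leg{\alpha^\sharp}{\alpha}$.
\end{definition}

The spin is nonzero exactly when no two conjugates of $\alpha$ have a common prime factor. In that case $\alpha$ is primitive, and its prime factors have degree one and lie over distinct primes of $F$. If $K/F$ is cyclic with generator $\sigma$, then (R1) and (R2) give
\begin{equation}
\label{CyclicSpin}
\leg{\sigma^2 \alpha}{\alpha} = \leg{\sigma \alpha}{\alpha}^{\sigma^2}, \qquad \spin(\alpha) = \leg{\sigma \alpha}{\alpha}^{1 + \sigma^2}.
\end{equation}
By (H), $1 + \sigma^2$ acts on $\mu_n$ as the automorphism $-\sigma$. Hence our spin is equivalent to the symbol $\leg{\sigma \alpha}{\alpha}$, the analogue of order $n$ of the spin in \cite{FIMR}.

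\subsection{Covers of tori}

This subsection explains the connection with \cite{Wei} and is not used later. Suppose that $n = 3$, so that $\mu_3 \subset F$, and let $\alg{T} = \Res_{K/F} \alg{G}_{\mathrm m}$. Define $\tilde T_\Ad = \Ad_K^\times \times \mu_3$ by the cocycle
$$c(x,y) = \prod_\nu (Nx, Ny)_\nu \cdot \prod_w (x,y)_w^{-1},$$
where $\nu$ and $w$ run over the places of $F$ and $K$. This is a Brylinski--Deligne cover with quadratic form $\sum_{i \neq j} y_i y_j$. It splits over $K^\times$ by $\alpha \mapsto (\alpha, 1)$. It splits in the same way over $K_\infty^\times$, and over the group $T^\circ$ of finite unit ideles congruent to $1$ modulo $\ff$.

\begin{proposition}
Let $f$ be a genuine function on $K^\times \backslash \tilde T_\Ad / T^\circ$, on which $K_\infty^\times$ acts by a character $\psi$. Suppose that $\spin(\alpha) \neq 0$. Let $x$ be the idele equal to $\alpha$ at the primes dividing $\alpha$, and to $1$ elsewhere. Then
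$$f(x,1) = \left( \spin(\alpha) \psi(\alpha) \right)^{-1} f(1).$$
\end{proposition}
\begin{proof}
Write $\alpha = x \alpha_\infty k$ with $k \in T^\circ$. At every place of $K$, one of $x$ and $k$ has component $1$. If $w$ divides $\alpha$ and lies over $\nu$, then $K_w = F_\nu$, and the norms of $x$ and $k$ at $\nu$ are $\alpha$ and $\alpha^\sharp$. Hence
$$c(x,k) = \prod_{w \mid \alpha} (\alpha, \alpha^\sharp)_w = \spin(\alpha)^{-1}.$$
It follows that $(x,1)(\alpha_\infty, 1)(k,1) = (\alpha, \spin(\alpha)^{-1})$. Now apply $f$.
\end{proof}

\subsection{The cross product}

Let $\ell \colon K \to F$ be the coefficient of $\theta^2$ in the basis $1, \theta, \theta^2$. By Euler's formula, $\ell(x) = \Tr(x/\delta)$, and the pairing $\ell(xy)$ is perfect on $\OO$. Define the \defined{cross product} $u \times v \in K$ by
$$\ell \big( (u \times v) x \big) = \det(u,v,x) \text{ for all } x \in K,$$
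with the determinant taken in the same basis. It maps $\OO^2$ to $\OO$. We view pairs $(u,v)$ as row vectors, so that the cross product is invariant under the right action of $\SL_2(F)$. The definition gives
\begin{equation}
\label{Cross}
1 \times \theta = 1, \quad (zu) \times (zv) = z^\sharp (u \times v), \quad \ell \big( (u \times v) u \big) = \ell \big( (u \times v) v \big) = 0.
\end{equation}
Let subscripts denote the three conjugates over $F$. Expanding the determinant in conjugates, we find
\begin{equation}
\label{Minor}
(u \times v)_i = \frac{u_j v_k - u_k v_j}{\theta_k - \theta_j}, \qquad \{i,j,k\} = \{1,2,3\}.
\end{equation}

Define sets of pairs by
\begin{align*}
\PP &= \{ (u,v) \in \OO^2 : u \OO + v \OO = \OO, \ u \times v \equiv 1 \bmod \ff \OO \}, \\
\PP_1 &= \{ (u,v) \in \PP : (u,v) \equiv (1, \theta) \bmod \ff \OO \}.
\end{align*}
Both $\Gamma$ and $\SL_2(\OO_F)$ act on $\PP$, and the latter acts freely.

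\begin{lemma}
We have $\PP = \PP_1 \cdot \SL_2(\OO_F)$. There is a unique $\SL_2(\OO_F)$-invariant function $\kappa \colon \PP \to \mu_n$ such that $\kappa(u,v) = \leg{v}{u}$ on $\PP_1$. It satisfies $\kappa(p \gamma) = \kappa(p) \kappa(\gamma)$ for all $p \in \PP$ and $\gamma \in \Gamma$.
\end{lemma}
\begin{proof}
If $u \times v \equiv 1$, then \eqref{Cross} gives $\ell(u) \equiv \ell(v) \equiv 0 \bmod \ff$. Thus $(u,v) \equiv (1,\theta) g$ for a unique $g \in \SL_2(\OO_F / \ff)$. Since $g$ lifts to $\SL_2(\OO_F)$, the first claim follows.

Let $e = \left( \begin{smallmatrix} 1 & \theta \\ 0 & 1 \end{smallmatrix} \right)$. If $p = (u,v) \in \PP_1$, then $p e^{-1} = (u, v - \theta u)$ is the top row of some $\gamma_1 \in \Gamma$, and $\leg{v}{u} = \kappa(\gamma_1)$. Replacing $p$ by $p \gamma$ replaces $\gamma_1$ by $\gamma_1 e \gamma e^{-1}$. This proves the transformation law on $\PP_1$. By (R3), $\kappa$ is trivial on $\Gamma \cap \SL_2(\OO_F)$, and so the invariant extension to $\PP$ exists. The transformation law extends as well, since $\SL_2(\OO_F)$ normalizes $\Gamma$ and preserves its character $\kappa$.
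\end{proof}

\subsection{The identity}

\begin{thm}
\label{Identity}
Let $\alpha \in 1 + \ff \OO$ be primitive. The pairs $(u,v) \in \OO^2$ with $u \times v = \alpha$ form a single $\SL_2(\OO_F)$-orbit. This orbit lies in $\PP$ if and only if $\spin(\alpha) \neq 0$, and in that case
$$\spin(\alpha) = \kappa(u,v)^{-1}.$$
\end{thm}
\begin{proof}
Since $\alpha$ is primitive, $x \mapsto \ell(\alpha x)$ maps $\OO$ onto $\OO_F$. Its kernel is projective of rank two with trivial determinant, and hence is free. The pairs with cross product $\alpha$ are the bases of this kernel having one fixed determinant. They form a single orbit.

Reduce modulo a prime $\fp \nmid \ff$ of $F$, and pass to an algebraic closure of the residue field. By \eqref{Minor} and primitivity, the three vectors $(u_i, v_i)$ span the plane. Therefore two of the $\alpha_i$ vanish if and only if one of these vectors is zero. At the primes dividing $\ff$, the element $\alpha$ is a unit and $u,v$ generate the unit ideal. This proves the second claim.

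Assume now that $\spin(\alpha) \neq 0$, and take $(u,v) \in \PP_1$. Modulo a prime $\fp$ dividing $N(\alpha)$, the binary cubic form $N(xu + yv)$ is nonzero and has a repeated root. So it vanishes at no more than two points of $\mathbb P^1(\OO_F/\fp)$. By strong approximation in $\Gamma \cap \SL_2(\OO_F)$, we may arrange that $N(u)$ is prime to $N(\alpha)$. By \eqref{Minor}, the conjugates of $u$ are then pairwise coprime.

It remains to prove that $\leg{\alpha^\sharp}{\alpha} \leg{v}{u} = 1$. If $K/F$ is not Galois, extend scalars to its quadratic resolvent. This squares both symbols, and $n$ is odd. Hence we may assume that $\Gal(K/F) = \langle \sigma \rangle$.

Consider $\beta = \alpha u$. It lies in $1 + \ff \OO$, and its conjugates are pairwise coprime. By \eqref{Cross}, $\beta = x + y \theta$ with $x,y \in \OO_F$, and $x,y$ must be coprime. We claim that $\spin(\beta) = 1$. If $y = 0$, then $\beta$ is a unit. Otherwise, let $\mathfrak y$ be the part of $(y)$ prime to $\ff$. Since $\beta^\sharp \equiv y^2 \delta \bmod \beta$, properties (R2) and (R3) give
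$$\spin(\beta) = \leg{y^2 \delta}{\beta} = \leg{\beta}{\mathfrak y}^2 = \leg{x}{\mathfrak y}^2 = 1.$$

Now expand $\spin(\alpha u)$. By (R1) and (R2),
$$\leg{u^\sharp}{\alpha} = \leg{\alpha}{\sigma u} \leg{\alpha}{\sigma^2 u} = \leg{\sigma^2 \alpha}{u}^{\sigma} \leg{\sigma \alpha}{u}^{\sigma^2}.$$
Therefore
\begin{equation}
\label{Expand}
1 = \spin(\alpha) \cdot \spin(u) \cdot \leg{\sigma \alpha}{u}^{1 + \sigma^2} \cdot \leg{\sigma^2 \alpha}{u}^{1 + \sigma}.
\end{equation}
Formula \eqref{Minor} gives the congruences
$$(\theta - \sigma^2 \theta) \cdot \sigma \alpha \equiv v \cdot \sigma^2 u, \qquad (\theta - \sigma \theta) \cdot \sigma^2 \alpha \equiv v \cdot \sigma u \pmod{u}.$$
The differences of conjugates of $\theta$ are units away from $\ff$, so their symbols modulo $u$ are trivial by (R2). Put $k = \leg{v}{u}$ and $z = \leg{\sigma u}{u}$. Using \eqref{CyclicSpin}, we find
$$\spin(u) = z^{1 + \sigma^2}, \qquad \leg{\sigma \alpha}{u} = k z^{\sigma^2}, \qquad \leg{\sigma^2 \alpha}{u} = k z.$$
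The total exponent of $z$ in \eqref{Expand} is
$$(1 + \sigma^2) + \sigma^2 (1 + \sigma^2) + (1 + \sigma) = 2(1 + \sigma + \sigma^2),$$
and the total exponent of $k$ is $1 + (1 + \sigma + \sigma^2)$. By (H), equation \eqref{Expand} reduces to $1 = \spin(\alpha) \cdot k$.
\end{proof}

\begin{definition}
The \defined{completed spin} of $\alpha \in 1 + \ff \OO$ is
$$A(\alpha) = \sum_{\substack{(u,v) \in \PP / \SL_2(\OO_F) \\ u \times v = \alpha}} \kappa(u,v)^{-1}.$$
\end{definition}

The sum is finite, since its terms correspond to certain sublattices of fixed index in $\Lambda_\alpha = \{ x \in \OO : \ell(\alpha x) = 0 \}$. Theorem \ref{Identity} says that $A(\alpha) = \spin(\alpha)$ for every primitive $\alpha$.

\begin{remark}
Let $\alpha$ be primitive, and let $m \equiv 1 \bmod \ff$ generate a prime ideal of $F$. The sublattices of index $m$ in $\Lambda_\alpha$ have bases $(u, mv)$, and (R2) gives
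$$A(m \alpha) = \spin(\alpha) \sum_{u \in \mathbb P(\Lambda_\alpha / m \Lambda_\alpha)} \overline{\leg{u}{m}}.$$
Thus the completion multiplies the spin by a complete character sum over a projective line.
\end{remark}

\section{Sums of spins}
\label{Sums}

For $W \in C_c^\infty(K_\infty^\times)$ and $Y > 0$, define
$$S(W,Y) = \sum_{\alpha \in 1 + \ff \OO} A(\alpha) W(\alpha / Y), \qquad M(W) = \int_{K_\infty^\times} W(\alpha) |\alpha|^{s_0} d^\times \alpha.$$
We always write $X = Y^{3d}$, so the sum has $O(X)$ terms. Let $\|W\|_k$ denote the $C^k$ norm. Implied constants may depend on $K/F$, $n$, $\theta$, $\ff$, and a compact set containing the support of $W$.

\subsection{The sum as a period}

Put $G = \SL_2(K_\infty)$ and $H = \SL_2(F_\infty)$. Define
$$U = \{ (u,v) \in K_\infty^2 : u \times v \in K_\infty^\times \}.$$
The group $H$ acts simply transitively on the fibres of the cross product $U \to K_\infty^\times$. By \eqref{Minor}, a point of $K_\infty^\times \backslash U$ is a triple of distinct points of $\mathbb P^1(\CC)$ at each infinite place of $F$. Hence $H$ acts transitively on $K_\infty^\times \backslash U$, with finite stabilizers. Fix a nonnegative $\varphi \in C_c^\infty(K_\infty^\times \backslash U)$ such that $\int_H \varphi(ph) \, dh = 1$ for all $p$. Define
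$$\Psi(u,v) = \varphi(u,v) W(u \times v).$$
The homomorphism $z \mapsto z^\sharp$ of $K_\infty^\times$ is surjective with finite kernel, and so $\Psi \in C_c^\infty(U)$. Extend $\Psi$ by zero to $K_\infty^2$, and define
$$\Theta_Y(g) = \sum_{p \in \PP} \kappa(p)^{-1} \Psi(Y^{-1/2} p g), \qquad g \in G.$$
This function is left invariant under $\SL_2(\OO_F)$, and it transforms by $\kappa$ under $\Gamma$. Unfolding gives
\begin{equation}
\label{Period}
S(W,Y) = \int_{\SL_2(\OO_F) \backslash H} \Theta_Y(h) \, dh.
\end{equation}

\subsection{Spectral decomposition}

Let $\Gamma'$ be the kernel of $\kappa$ in $\Gamma$. Write $\mathcal S_k$ for the $L^2$ Sobolev norm of order $k$ on $\Gamma' \backslash G$.

\begin{proposition}
\label{Spectral}
There is a function $\vartheta$ on $\Gamma' \backslash G$, independent of $W$ and $Y$, with all Sobolev norms finite, such that
$$\Theta_Y = M(W) X^{s_0} \vartheta + R_Y, \qquad \mathcal S_k(R_Y) \ll_k \|W\|_k X^{1/2}.$$
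\end{proposition}
\begin{proof}
The Kubota symbol compares the rational splitting of the $n$-fold cover of $\SL_2(\Ad_K)$ with a splitting over a compact open subgroup. Thus $\Theta_Y$ corresponds to a genuine pseudo-Eisenstein series on this cover. We recall the spectral theory of such series from \cite[\S II.1]{KP} and \cite[\S II.2, Chapter IV]{MW}, with $s$ normalized so that the unitary axis is $\Re(s) = 1/2$.

A genuine automorphic representation of the covering torus determines a Hecke character $\chi$, by evaluating its central character on $n$th powers. Normalize $\chi$ to be trivial on $\RR_{>0}$. The global intertwining operator is the product of finitely many local operators, holomorphic for $\Re(s) > 1/2$, with the ratio of partial L-functions
$$\frac{L^S(n(2s-1), \chi)}{L^S(n(2s-1) + 1, \chi)}.$$
It is unitary on $\Re(s) = 1/2$. Its only possible pole to the right of this line is a simple pole at $s_0$, for $\chi = 1$. Every element of $K_\infty^\times$ is an $n$th power, so $\chi = 1$ forces the inducing representation to be trivial on $K_\infty^\times$.

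Moving the contour to the unitary axis writes $\Theta_Y$ as the sum of a residue and a remainder $R_Y$. These are its projections to the discrete and continuous spectrum. The residue equals $X^{s_0}$ times the residue for $Y = 1$. The latter depends only, and linearly, on the function
$$p \mapsto \int_{K_\infty^\times} \Psi(zp) |z|^{2 s_0} d^\times z.$$
Since $|z^\sharp| = |z|^2$, this function is a constant multiple of $M(W) \varphi(u,v) |u \times v|^{-s_0}$. This gives the first term.

By unitarity, $\|R_Y\|_2$ is bounded by a constant times the $L^2$ norm of $\Psi(Y^{-1/2} \bullet)$ on $K_\infty^2$, which equals $X^{1/2} \|\Psi\|_2$. The right action of $G$ commutes with the dilation and with both projections. So the same argument applies to derivatives.
\end{proof}

\subsection{Cusps}

For a vector over $F_\infty$, let $\| \cdot \|$ be the product of the squares of its Euclidean lengths at the infinite places of $F$. We apply this to $F_\infty^2$, and to $K_\infty$ with the basis $1, \theta, \theta^2$. Let $\xi \in F^2$ be a nonzero column vector whose entries generate the ideal $\fa$. The \defined{height}
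$$\hgt_\xi(h) = \Nm \fa^2 \cdot \|h^{-1} \xi\|^{-2}, \qquad h \in H,$$
depends only on the image of $\xi$ in $\mathbb P^1(F)$. By reduction theory, we may fix $T$ so that the sets $\{ \hgt_\xi > T \}$, for $\xi \in \mathbb P^1(F)$, are disjoint. The complement of their union is compact modulo $\SL_2(\OO_F)$.

For a function $f$ on $\Gamma' \backslash G$, let $f_\xi$ be its constant term along the unipotent subgroup of $G$ which fixes $\xi$. \textbf{Note} that this subgroup is isomorphic to $K_\infty$, and not to $F_\infty$. Define a function on $H$ by
$$\Lambda^T f = f - \sum_{\xi \in \mathbb P^1(F)} \mathbf 1_{\hgt_\xi > T} \cdot f_\xi.$$
For some fixed $k$, Sobolev's lemma and \cite[Lemma I.2.10]{MW} bound $f$ on compact sets, and $f - f_\xi$ on Siegel sets at $\xi$, by a multiple of $\mathcal S_k(f)$. A Siegel set of $H$ at $\xi$ lies in a Siegel set of $G$ at $\xi$. Hence, on a fundamental domain for $\SL_2(\OO_F)$ in $H$,
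\begin{equation}
\label{Sobolev}
\Lambda^T f \ll \mathcal S_k(f).
\end{equation}

Choose one vector $\xi$ for each ideal class of $F$, with $\xi = (1,0)^t$ for the trivial class. These represent the cusps of $\SL_2(\OO_F)$. Complete $\xi$ to a matrix $g_\xi \in \SL_2(F)$ whose second column has entries in $\fa^{-1}$. Then $\OO^2 g_\xi = \fa \OO \oplus \fa^{-1} \OO$. The stabilizer $\Gamma_\xi$ of the cusp in $\SL_2(\OO_F)$ acts in these coordinates by
$$(u,v) \mapsto (\varepsilon u, zu + \varepsilon^{-1} v), \qquad \varepsilon \in \OO_F^\times, \ z \in \fa^{-2}.$$
Transport $\kappa$ from $\PP$ to $\PP g_\xi$. Every $(u,v) \in \PP g_\xi$ has $u \neq 0$, since $u \times v \neq 0$. For fixed $u$, the measure on $K_\infty$ with mass $\kappa(u,v)^{-1}$ at each such $v$ is periodic. Let $\rho_\xi(u)$ be its mean density; then $\rho_\xi(u) \ll 1$. The constant term is
\begin{equation}
\label{ConstantTerm}
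\Theta_{Y,\xi}(g_\xi g) = \sum_{0 \neq u \in \fa \OO} \rho_\xi(u) \int_{K_\infty} \Psi \big( Y^{-1/2} (u,v) g \big) \, dv.
\end{equation}
If $(u,v) h$ lies in the support of $\Psi$, with $h \in H$, then $u$ is the product of a point of this compact set with the first column of $h^{-1}$. Therefore
\begin{equation}
\label{Support}
\hgt_\xi(g_\xi h) \asymp \|u\|^{-2}.
\end{equation}
In particular, $\Theta_{1,\xi}$ vanishes on $H$ at large heights. For $y > 0$, define
$$J(W,y) = \sum_\xi \int_{\Gamma_\xi \backslash \{ h \in H : \hgt_\xi(h) > y \}} \Theta_{1,\xi}(h) \, dh,$$
with the sum over our representatives. Put $\lambda(y) = \log y$ if $n = 3$, and $\lambda(y) = y^{\frac12 - \frac{3}{2n}}$ if $n > 3$.

\begin{lemma}
\label{CuspLemma}
We have
$$S(W,Y) = \int_{\SL_2(\OO_F) \backslash H} \Lambda^T \Theta_Y(h) \, dh + X^{2/3} J(W, T X^{-1/3}).$$
Moreover, there are a distribution $D$ on $K_\infty^\times$ and a constant $b$ such that
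$$J(W,y) = D(W) + b M(W) \lambda(y) + O(\|W\|_k \, y^{1/2}) \text{ for } 0 < y \leq T.$$
\end{lemma}
\begin{proof}
Let $a = g_\xi \operatorname{diag}(Y^{-1/2}, Y^{1/2}) g_\xi^{-1}$. The substitution $v \mapsto Yv$ in \eqref{ConstantTerm} gives
\begin{equation}
\label{Scaling}
\Theta_{Y,\xi}(h) = X \cdot \Theta_{1,\xi}(ah), \qquad \text{while} \quad \hgt_\xi(ah) = X^{-1/3} \hgt_\xi(h).
\end{equation}
The level sets of $\hgt_\xi$ are compact modulo $\Gamma_\xi$. The measure on $\Gamma_\xi \backslash H$ is $y^{-2} dy$ times a measure on the level set of height $y$. After division by the unipotent group, translation by $a$ identifies these measures on different level sets. Let $m(y)$ be the integral of $\Theta_{1,\xi}$ over the level set of height $y$, summed over $\xi$. Then
$$J(W,y) = \int_y^\infty m(t) t^{-2} dt.$$
By \eqref{Scaling}, the terms subtracted in $\Lambda^T \Theta_Y$ have integral
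$$\int_T^\infty X m(X^{-1/3} t) t^{-2} dt = X^{2/3} J(W, T X^{-1/3}).$$
Together with \eqref{Period}, this proves the first formula.

Now take constant terms in Proposition \ref{Spectral}, and integrate over the level sets of height $T$. These are compact, so Sobolev's lemma gives
$$X m(T X^{-1/3}) = b_1 M(W) X^{s_0} + O(\|W\|_k X^{1/2})$$
for a constant $b_1$. Equivalently, for $t \leq T$ and another constant $b_2$,
$$m(t) = b_2 M(W) t^{\frac32 - \frac{3}{2n}} + O(\|W\|_k \, t^{3/2}).$$
The remainder is linear in $W$ and integrable at $0$ against $t^{-2} dt$. The second formula follows by integration.
\end{proof}

\subsection{The asymptotic formula}

\begin{thm}
\label{Asymptotic}
Let $K/F$ be a cubic extension and let $n \geq 3$ satisfy \textup{(H)}. There are constants $c, c'$, with $c' = 0$ unless $n = 3$, such that for all $W \in C_c^\infty(K_\infty^\times)$ and $Y \geq 1$,
$$S(W,Y) = D(W) X^{2/3} + (c + c' \log X) M(W) X^{\frac12 + \frac{1}{2n}} + O \left( \|W\|_k X^{1/2} \right).$$
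\end{thm}
\begin{proof}
The quotient $\SL_2(\OO_F) \backslash H$ has finite volume. By Proposition \ref{Spectral} and \eqref{Sobolev}, the integral of $\Lambda^T \Theta_Y$ is a constant times $M(W) X^{s_0}$, plus $O(\|W\|_k X^{1/2})$.

Apply Lemma \ref{CuspLemma} with $y = T X^{-1/3}$. Then $X^{2/3} y^{1/2} \ll X^{1/2}$. If $n > 3$, then $X^{2/3} \lambda(y)$ is a constant times $X^{s_0}$. If $n = 3$, then $s_0 = 2/3$, and $X^{2/3} \lambda(y) = (\log T - \frac13 \log X) X^{s_0}$.
\end{proof}

\section{The bias}
\label{Bias}

In this section we show that the main terms of Theorem \ref{Asymptotic} do not vanish identically. For $u \in K^\times$, define the plane
$$u^\perp = \{ \alpha \in K_\infty : \ell(\alpha u) = 0 \},$$
with its Euclidean measure.

\subsection{A sum over planes}

Unfolding \eqref{ConstantTerm} along $\Gamma_\xi$ gives
\begin{equation}
\label{Planes}
J(W,y) = \sum_\xi \sum_{u} \rho_\xi(u) \int_{K_\infty / u \fa^{-2}} \int_{\hgt_\xi(g_\xi h) > y} \Psi \big( (u,v) h \big) \, dh \, dv,
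\end{equation}
where $u$ runs over the nonzero elements of $\fa \OO$ modulo $\OO_F^\times$. If the condition on the height is dropped, the term indexed by $(\xi, u)$ becomes
$$J_{\xi,u}(W) = \rho_\xi(u) \int_{K_\infty / u \fa^{-2}} W(u \times v) \, dv.$$
The map $v \mapsto u \times v$ has kernel $F_\infty u$ and image $u^\perp$. On the orthogonal complement of the kernel, its Jacobian is $\asymp \|u\|^2$. The volume of $F_\infty u / u \fa^{-2}$ is $\asymp \|u\|$. Hence
\begin{equation}
\label{PlaneBound}
J_{\xi,u}(W) \ll \|u\|^{-1} \int_{u^\perp} |W|,
\end{equation}
and the same bound holds for the term in \eqref{Planes}. By \eqref{Support}, that term equals $J_{\xi,u}(W)$ if $y \|u\|^2$ is sufficiently small, and vanishes if $y \|u\|^2$ is sufficiently large.

\begin{lemma}
\label{Powers}
If $\rho_\xi(u) \neq 0$, then the ideal $u \fa^{-1} \OO_K$ is an $n$th power away from $\ff$.
\end{lemma}
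\begin{proof}
Suppose that a prime $\fP \nmid \ff$ of $K$, lying over $\fp$, divides this ideal to an order $e$ which is not a multiple of $n$. We must show that $\kappa$ has mean zero on $\{ p \in \PP : p \xi = u \}$.

Divide this set according to the class of $p$ modulo $\ff$, and move each piece into $\PP_1$ by an element of $\SL_2(\OO_F)$, changing $\xi$ accordingly. By strong approximation, we can do so in such a way that the second entry of $\xi$ generates $\fa$ at $\fp$. Rescale $\xi$ and $u$ so that $\xi = (x,1)^t$. Then $x$ is integral at $\fp$ and $\ord_\fP(u) = e$. We are averaging $\leg{v_0}{u_0}$ over the pairs $(u_0, v_0) \in \PP_1$ with $v_0 = u - x u_0$.

Let $\Sigma$ be the set of finite places of $K$ which divide $\ff$ or at which $x$ is not integral. If $w \notin \Sigma$ divides $u_0$, then $v_0$ and $u$ are congruent units at $w$, and so $(v_0, u_0)_w = (u, u_0)_w$. The product formula for $(u,u_0)$ gives
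$$\leg{v_0}{u_0} = \prod_{w \in \Sigma,\ w \mid u_0} (v_0, u_0)_w \cdot \prod_{w \in \Sigma} (u_0, u)_w \cdot \prod_{w \notin \Sigma,\ w \mid u} (u_0, u)_w.$$
The factors are indexed by a finite set of places, independent of $u_0$. Each depends only on the image of $u_0$ in $K_w$, and is locally constant off a finite set. The conditions on $u_0$ are congruence conditions, and the only condition at $\fP$ is that $u_0$ be a unit. The factor at $\fP$ is the nontrivial character $\leg{u_0}{\fP}^e$. By the Chinese remainder theorem, the mean is zero.
\end{proof}

By Lemma \ref{Powers}, the elements $u$ which contribute to \eqref{Planes} have the form $\varepsilon \beta^n$. Here $\varepsilon$ lies in a finite subset of $K^\times$ and $\beta$ lies in a fixed fractional ideal. Define
$$\angle(u) = \max_{\nu \mid \infty} \frac{\dist(u_\nu, F_\nu)}{\dist(u_\nu, 0)}.$$
This is invariant under $\OO_F^\times$, and it vanishes on $K^\times$ only for $u \in F^\times$.

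\begin{lemma}
\label{Count}
The number of contributing $u$, modulo $\OO_F^\times$, with $\|u\| \leq V$ is $O(V^{3/n})$. For some $\omega > 0$, the number which also satisfy $\angle(u) \leq r$ is $O(r^\omega V + V^{1 - \omega})$.
\end{lemma}
\begin{proof}
After multiplying $\beta$ by a unit of $F$, we may assume that it lies in a ball in $K_\infty$ of radius $B \asymp V^{1/(nd)}$. This ball contains $O(B^{3d}) = O(V^{3/n})$ points of our lattice. If $\angle(u) \leq r$, then $\ell(\varepsilon \beta^n) \ll r B^n$ at every infinite place. Since $\ell(\varepsilon \beta^n)$ is a nonzero homogeneous polynomial in $\beta$, this confines $\beta$ to a semialgebraic set of bounded complexity and volume $O(r^\omega B^{3d})$. By Davenport's lemma \cite{Dav}, that set contains $O(r^\omega B^{3d} + B^{3d - 1})$ lattice points. Finally, $B^{3d} \ll V$.
\end{proof}

If $n > 3$, then \eqref{PlaneBound} and Lemma \ref{Count} allow us to let $y \to 0$ in \eqref{Planes}. We obtain an absolutely convergent formula for the main term,
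$$D(W) = \sum_\xi \sum_u J_{\xi,u}(W).$$
If $n = 3$, the same estimates give only a logarithmic bound for the partial sums. The following argument applies in both cases.

\subsection{Nonvanishing}

\begin{thm}
\label{Nonvanishing}
There is a nonnegative $W \in C_c^\infty(K_\infty^\times)$ such that $|S(W,Y)| \gg X^{2/3}$ for all sufficiently large $Y$.
\end{thm}
\begin{proof}
We isolate the plane $1^\perp = F_\infty + F_\infty \theta$. Fix $W_0 \geq 0$ with $W_0(1) > 0$, and put $I = \int_{1^\perp} W_0 > 0$. Fix $\phi \in C_c^\infty(F_\infty)$ with $0 \leq \phi \leq 1$ and $\phi(0) = 1$. For small $\eta > 0$, define
$$W_\eta(\alpha) = W_0(\alpha) \phi(\ell(\alpha)/\eta), \qquad y = \eta^{2k+2}.$$
Then $\|W_\eta\|_k \ll \eta^{-k}$ and $0 < M(W_\eta) \ll \eta$. By Lemma \ref{CuspLemma}, $D(W_\eta) - J(W_\eta, y)$ tends to zero with $\eta$. We evaluate $J(W_\eta, y)$ by \eqref{Planes}.

First consider the terms with $u \notin F$. At some infinite place, the restriction of $\ell$ to $u^\perp$ has norm $\gg \angle(u)$. Hence
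$$\int_{u^\perp} W_\eta \ll \min \left( 1, \eta / \angle(u) \right).$$
Only $O(\log \eta^{-1})$ dyadic ranges of $\|u\|$ occur. By \eqref{PlaneBound} and Lemma \ref{Count}, the terms with $\angle(u) \geq \eta^{1/2}$ contribute $O(\eta^{1/2} \log \eta^{-1})$. Given $V_0$, the remaining terms all have $\|u\| > V_0$ once $\eta$ is small enough. They then contribute $O(\eta^{\omega/2} \log \eta^{-1} + V_0^{-\omega})$. So the sum of the terms with $u \notin F$ tends to zero.

Next consider the terms with $u \in F$. They correspond bijectively to the nonzero integral ideals $\fm = u \fa^{-1}$ of $F$. For these, $u^\perp = 1^\perp$, and so $J_{\xi,u}(W_\eta) = J_{\xi,u}(W_0)$. The map $v \mapsto u \times v$ sends $\fa^{-1} \OO$ onto $\fm + \fm \theta$. Thus $\rho_\xi(u) = 0$ unless $\fm$ is prime to $\ff$. In that case, the set of $v \in \fa^{-1} \OO$ with $u \times v \equiv 1 \bmod \ff \OO$ has density $C_1 \Nm \fa^3$, and
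$$\int_{K_\infty / u \fa^{-2}} W_0(u \times v) \, dv = C_2 \, \Nm(u \OO_F)^{-1} \Nm \fa^{-2} \cdot I.$$
Here $C_1, C_2 > 0$ do not depend on $\xi$ or $u$. It follows that
$$|J_{\xi,u}(W_0)| \leq C_1 C_2 \, \Nm \fm^{-1} \cdot I.$$
When $\fm = \OO_F$, we may take $u = 1$. The coprimality condition is then automatic and $\kappa(1,v) = 1$, so this term equals $C_1 C_2 I$. By Lemma \ref{Powers}, any other nonzero term has $\fm = \fb^n$ with $\fb$ prime to $\ff$, since $K/F$ is unramified away from $\ff$. Dominated convergence and (F) now show that $D(W_\eta)$ tends to a limit with positive real part.

Since $M(W_\eta) \to 0$, both $D(W_\eta)$ and $D(W_\eta) + c M(W_\eta)$ are nonzero for small $\eta$. Fix such an $\eta$, and apply Theorem \ref{Asymptotic}. If $c' = 0$, then $|S(W_\eta, Y)| \asymp X^{2/3}$. If $c' \neq 0$, then $n = 3$ and $|S(W_\eta, Y)| \asymp X^{2/3} \log X$.
\end{proof}

\section{The zeta function}
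\label{Zeta}

Let $\UU$ be the group of units of $\OO$ congruent to $1$ modulo $\ff \OO$. Multiplication by $\UU$ preserves $\PP_1$ and commutes with $\SL_2(\OO_F)$. By (R2), it preserves $\kappa$. Hence, by \eqref{Cross}, the completed spin is invariant under
$$\UU^\sharp = \{ \varepsilon^\sharp : \varepsilon \in \UU \}.$$
If $\varepsilon^\sharp = 1$, then $\varepsilon \in F$ and $\varepsilon^2 = 1$. So $\UU \to \UU^\sharp$ is bijective, and $\UU^\sharp$ has finite index in $\OO_K^\times$.

\begin{definition}
Let $\psi$ be a character of the compact group $K_\infty^\times / \RR_{>0} \UU^\sharp$. The \defined{spin zeta function} is
$$Z(s, \psi) = \sum_{\alpha \in (1 + \ff \OO) / \UU^\sharp} A(\alpha) \psi(\alpha) |\alpha|^{-s}.$$
\end{definition}

\begin{thm}
\label{Continuation}
Let $K/F$ be a cubic extension and let $n \geq 3$ satisfy \textup{(H)}. The series $Z(s,\psi)$ converges absolutely for $\Re(s) > 1$, and it extends to a meromorphic function on $\CC$. The function
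$$\left( s - \tfrac23 \right) \left( s - \tfrac12 - \tfrac{1}{2n} \right) Z(s, \psi)$$
is holomorphic for $\Re(s) > 1/2$. For at least one $\psi$, the function $Z(s,\psi)$ has a pole at $s = 2/3$.
\end{thm}
\begin{proof}
Let $\Phi_s$ be a function on $\prod_{w \mid \infty} (\CC^2 - \{0\}) \subset K_\infty^2$ satisfying
$$\Phi_s(zp) = \psi(z^\sharp) |z|^{-2s} \Phi_s(p) \text{ for all } z \in K_\infty^\times.$$
We take its restriction to the product of the unit spheres to be a polynomial in the real coordinates, independent of $s$. Then
$$E(g,s) = \sum_{p \in \UU \backslash \PP} \kappa(p)^{-1} \Phi_s(pg)$$
is an Eisenstein series on $\Gamma' \backslash G$, finite under the maximal compact subgroup. It converges absolutely for $\Re(s) > 1$. It continues meromorphically to $\CC$, with locally uniform moderate growth away from its poles \cite[Chapter IV]{MW}.

No $p \in \PP$ satisfies $p \xi = 0$ for a nonzero $\xi \in F^2$. So, as in \eqref{ConstantTerm}, only the big Bruhat cell contributes to $E_\xi$, and the argument for \eqref{Scaling} shows that $E_\xi$ is homogeneous of degree $3(1-s)$ in $\hgt_\xi$. The same holds for the spherical Eisenstein series which majorizes $E$ when $\Re(s) > 1$. That majorant is therefore bounded on $H$, and the period of $E$ converges absolutely in this range. We have
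\begin{equation}
\label{Regularized}
\int_{\SL_2(\OO_F) \backslash H} E(h,s) \, dh = \int_{\SL_2(\OO_F) \backslash H} \Lambda^T E(h,s) \, dh + \frac{C(s)}{3s - 2},
\end{equation}
where $C(s)$ is $T^{-1}$ times the sum of the integrals of the $E_\xi$ over the level sets of height $T$. These level sets are compact, so $C(s)$ is meromorphic. By \cite[Lemma I.2.10]{MW}, $\Lambda^T E$ is bounded, locally uniformly in $s$ once its poles are cleared. Hence the right side of \eqref{Regularized} is meromorphic on $\CC$.

Next we unfold the left side. The integral $\int_H \Phi_s(ph) \, dh$ depends only on the cross product $\alpha$ of $p$. By homogeneity and the surjectivity of $z \mapsto z^\sharp$, it equals $B(s) \psi(\alpha) |\alpha|^{-s}$, where
$$B(s) = \int_H \Phi_s \big( (1,\theta) h \big) \, dh.$$
The group $\UU \times \SL_2(\OO_F)$ acts freely on $\PP$, since $\varepsilon p = p \gamma$ implies $\varepsilon^\sharp = 1$. So the left side of \eqref{Regularized} equals $B(s) Z(s,\psi)$. Applied to the majorant, this also proves that $B(s)$ and $Z(s,\psi)$ converge absolutely for $\Re(s) > 1$.

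The value $B(2)$ is a nonzero functional of $\Phi_2$, continuous for the supremum norm on the product of spheres. Hence we can choose $\Phi$ with $B(2) \neq 0$. The integrand of $B(s)$ is a finite sum of terms, each a polynomial times complex powers of positive polynomials on the real algebraic manifold $H$. Choose a smooth compactification of $H$ on which the latter polynomials are locally monomial. Then $B(s)$ continues meromorphically to $\CC$ by the argument of \cite{Ati}. It follows that $Z(s,\psi)$ does too.

To locate the poles, write $\alpha = r \alpha_1$ with $r > 0$ and $|\alpha_1| = 1$. Take $W(\alpha) = W_1(\alpha_1) W_2(r)$, where $\sum_{\varepsilon \in \UU^\sharp} W_1(\varepsilon \alpha_1) = \psi(\alpha_1)$. For $\Re(s) > 1$,
\begin{equation}
\label{Mellin}
\int_0^\infty S(W,Y) X^{-s} \frac{dY}{Y} = Z(s,\psi) \int_0^\infty W_2(r) r^{3ds} \frac{dr}{r}.
\end{equation}
The last integral is entire, and it can be made nonzero at any given $s$. The sum $S(W,Y)$ vanishes for small $Y$. Thus Theorem \ref{Asymptotic} gives the claim about $\Re(s) > 1/2$.

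Finally, suppose that no $Z(s,\psi)$ has a pole at $2/3$. By \eqref{Mellin}, the coefficients of $X^{2/3}$ and $X^{2/3} \log X$ in Theorem \ref{Asymptotic} vanish for every $W$ of the above form. These coefficients are distributions which depend only on the $\UU^\sharp$-periodization of $W$. By Fourier expansion on $K_\infty^\times / \RR_{>0} \UU^\sharp$, they vanish for all $W$. This contradicts Theorem \ref{Nonvanishing}.
\end{proof}

The proof uses the degree three through the fact that a plane in $K$ is determined by a single element, its cross product. It uses (H) to make the Kubota symbol trivial over $F$. We do not know whether a spin zeta function continues to the whole plane when $K/F$ is cubic and (H) fails, or when the degree is larger.

\end{document}
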